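\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\WE}{\mathrm{W}(\mathrm{E}_6)}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbf F}
\newcommand{\DD}{\mathrm D}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\bar{\Bbbk}}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
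\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\def \ge {\geqslant}
\def \le {\leqslant}

\title[The $p$-Jordan constant of the Cremona group of rank 2]{The $p$-Jordan constant of the Cremona group of rank~$2$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal exponent and the optimal constant in the $p$-Jordan property of the Cremona group of rank~$2$ over every field of positive characteristic. In characteristic~$2$ this confirms a conjecture of Chen and Shramov. Over an algebraically closed field we also find the optimal bound for each given order of the $p$-Sylow subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of C.\,Jordan, every finite subgroup of $\GL_n(\mathbb{C})$ has a normal abelian subgroup whose index is bounded in terms of~$n$. J.-P.\,Serre \cite[Theorem~5.3]{Serre-2009} proved that such a bound also exists for the Cremona group $\Cr_2(\kk)$ of birational transformations of the plane over a field $\kk$ of characteristic zero. The best bound equals $7200$ when $\kk$ is algebraically closed~\cite{Yasinsky}, and it was computed for all fields of characteristic zero in~\cite{Zaitsev}. The same problem over finite fields was solved in~\cite{ProkhorovShramov} and~\cite{Vikulova}.

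Over a general field of characteristic $p>0$, the bound for a finite group $G$ has to depend on the order of its $p$-Sylow subgroup~$G_{(p)}$. Denote by $j(G)$ the smallest index of a normal abelian subgroup of $G$ whose order is coprime to~$p$.

\begin{definition}[{\cite[Definition~1.6]{Hu}}]
A group $\Gamma$ is \emph{$p$-Jordan} if for some constants $J$ and $e$ the inequality $j(G)\le J\cdot |G_{(p)}|^e$ holds for all finite subgroups $G\subset\Gamma$.
\end{definition}

In characteristic $p$ this property holds with $e=3$ for $\GL_n(\kk)$ by \cite[Theorem~0.4]{LarsenPink}, and for $\Cr_2(\kk)$ by \cite[Theorem~1.6]{CS24}. Y.\,Chen and C.\,Shramov made the latter result explicit for odd~$p$.

\begin{theorem}[{\cite[Theorem~1.9]{CS25}}]\label{theorem:CS}
Let $\kk$ be a field of characteristic $p>2$. Then $j(G)\le J\cdot |G_{(p)}|^3$ for all finite subgroups $G\subset\Cr_2(\kk)$, where $J$ equals $10$, $168$, and $7200$ for $p=3$, $p=5$, and $p\ge 7$, respectively. If $\kk$ is algebraically closed, neither the constant nor the exponent can be decreased.
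\end{theorem}

They conjectured that the inequality holds with $J=3$ for $p=2$, see \cite[Remark~11.1]{CS25}. Our main result proves this conjecture and gives the best constant for each field.

\begin{theorem}\label{theorem:main}
Let $\kk$ be an arbitrary field of characteristic $p>0$. Then every finite subgroup $G\subset\Cr_2(\kk)$ satisfies $j(G)\le J(\kk)\cdot |G_{(p)}|^3$, where
$$
J(\kk)=\begin{cases}
3, &\text{if } p=2,\\
10, &\text{if } p=3 \text{ and } \sqrt{5}\in\kk,\\
8, &\text{if } p=3 \text{ and } \sqrt{5}\notin\kk,\\
168, &\text{if } p=5 \text{ and } \sqrt{-7}\in\kk,\\
72, &\text{if } p=5 \text{ and } \sqrt{-7}\notin\kk,\\
7200, &\text{if } p\ge 7 \text{ and } \sqrt{5}\in\kk,\\
168, &\text{if } p\ge 11,\ \sqrt{5}\notin\kk, \text{ and } \sqrt{-7}\in\kk,\\
120, &\text{in the remaining cases.}
\end{cases}
$$
For every $\kk$, equality holds for some group $G$ of order coprime to~$p$.
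\end{theorem}

One can ask for more, namely, for the largest value of $j(G)$ when $|G_{(p)}|$ is given. Set $N(q)=q^3-q$, and define a function $f_p(q)$ on the powers of $p$ by the following table.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & q=1 & q=p & q=p^2 & q\ge p^3\\ \hline
p=2 & 3 & N(q) & N(q) & N(q)\\
p=3 & 10 & 168 & 7200 & 60N(q/3)\\
p=5 & 168 & 2520 & 6N(q) & 6N(q)\\
p\ge 7 & 7200 & 60N(q) & 60N(q) & 60N(q)
\end{array}
$$

\begin{theorem}\label{theorem:function}
Let $\kk$ be a field of characteristic $p>0$, and let $q\ge 1$ be a power of~$p$. Then $j(G)\le f_p(q)$ for every finite subgroup $G\subset\Cr_2(\kk)$ with $|G_{(p)}|=q$. If $\kk$ is algebraically closed, this bound is attained for every~$q$.
\end{theorem}

For instance, in characteristic $2$ every finite subgroup of even order satisfies $j(G)<|G_{(2)}|^3$. Finally, we determine the fields for which the exponent $3$ is not optimal, and find the best exponent and the corresponding best constant for them.

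\begin{theorem}\label{theorem:exponent}
Let $\kk$ be a field of characteristic $p>0$.
\begin{itemize}
\item[(i)] If $\kk$ contains infinitely many roots of unity, then no bound of the form $j(G)\le J\cdot |G_{(p)}|^e$ with $e<3$ holds for all finite subgroups of~$\Cr_2(\kk)$.
\item[(ii)] Otherwise, let $\FF_r$ be the largest finite subfield of~$\kk$. Then every finite subgroup $G\subset\Cr_2(\kk)$ satisfies $j(G)\le B(r)\cdot |G_{(p)}|$, where
$$
B(r)=\begin{cases}
(r^2-1)(r^3-1), &\text{if } r\ge 3,\\
45, &\text{if } r=2.
\end{cases}
$$
This bound is attained, and no bound with exponent $e<1$ holds.
\end{itemize}
\end{theorem}

The existence of some constant in assertion~(ii) already follows from \cite[Theorem~2.1]{Serre-2009}; what is new there is its value.

Let us describe the proofs. As in \cite{Serre-2009} and~\cite{CS25}, we work with conic bundles and del Pezzo surfaces. In characteristic~$2$ the conjectured bound was established in~\cite{CS25} for conic bundles and for del Pezzo surfaces of degree $3\le d\le 8$. The main obstacle there was the plane: only maximal subgroups of $\PSL_3(\FF_{2^n})$ had been listed, and the bound does not pass to subgroups. We apply the lists of maximal subgroups only to a simple normal subgroup of~$G$, for which descending induction works, and then view $G$ inside its automorphism group. For conic bundles we need estimates finer than those of~\cite{CS25}. We get them from the fact that conjugation preserves the function $\tr^2/\det$ on the group of fiberwise automorphisms; for cyclic subgroups this is Serre's \cite[Lemma~5.2]{Serre-2009}. The dependence on the field is controlled by Minkowski's method of reduction to finite fields. All characteristics are treated together, and Theorem~\ref{theorem:CS} is not used.

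\smallskip
The paper is organized as follows. Section~\ref{section:examples} computes $j(G)$ for the groups that will turn out to be extremal. Section~\ref{section:preliminaries} contains numerical, group-theoretic, and arithmetic lemmas. Sections~\ref{section:P1} and~\ref{section:extensions} deal with finite groups acting on $\PP^1$ and with their extensions. Sections~\ref{section:P2}, \ref{section:CB}, and~\ref{section:dP} treat the plane, conic bundles, and del Pezzo surfaces. The three theorems are proved in Section~\ref{section:proof}.

Our notation follows~\cite{CS25}. Thus $\mumu_n$ and $\DD_{2n}$ are the cyclic group of order~$n$ and the dihedral group of order~$2n$, with $\DD_4\cong\mumu_2^2$, while $\Sym_n$ and $\Alt_n$ are the symmetric and the alternating groups. The group $\PSU_3(\FF_u)$ is a subgroup of $\PGL_3(\FF_{u^2})$. A \emph{$p'$-group} is a finite group of order coprime to~$p$, and $|G|_{p'}=|G|/|G_{(p)}|$. The letters $q$, $r$, $u$, and $v$ always denote powers of~$p$. In Sections~\ref{section:preliminaries}--\ref{section:dP} we fix a perfect field $\kk$ of characteristic $p>0$ with algebraic closure~$\kb$.

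\section{Examples}\label{section:examples}

In this section we compute $j(G)$ for several groups. Note that $j(H)\le j(G)$ for $H\subset G$, and that $j(G_1\times G_2)=j(G_1)j(G_2)$.

\begin{example}\label{example:simple}
If $G$ lies between a non-abelian simple group and its automorphism group, then $j(G)=|G|$. This applies to $\Sym_5$, $\Sym_6$, $\PGL_3(\FF_u)$, and to $\PGL_2(\FF_u)$ with $u\ge 4$. In the last case $j(G)=N(u)$ and $|G_{(p)}|=u$.
\end{example}

\begin{example}\label{example:wreath}
Let $R$ be a non-abelian finite group, and let
$$
G=R\wr\mumu_2=(R\times R)\rtimes\mumu_2.
$$
Then $j(G)=2j(R)^2$. Indeed, suppose that a normal subgroup $A$ contains an element outside $R\times R$. Taking its commutators with the elements $(g,1)$, we see that $A\cap(R\times R)$ projects onto~$R$, so $A$ is not abelian. Hence every normal abelian subgroup of $G$ lies in $R\times R$, and the formula follows.
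\end{example}

\begin{example}\label{example:semidirect}
Let $\ell\neq p$ be a prime, and let $G=E\rtimes Q$, where $E$ is an abelian $\ell$-group. Suppose that $Q$ acts faithfully on $E$ and has no non-trivial normal $\ell$-subgroups. Then $j(G)=|Q|$. Indeed, if $A\subset G$ is normal and abelian, then its $\ell$-Sylow subgroup lies in~$E$, while its other Sylow subgroups centralize $E$ and so are trivial.
\end{example}

\section{Preliminaries}\label{section:preliminaries}

In this section we introduce a bound that implies the inequalities of both Theorems~\ref{theorem:main} and~\ref{theorem:function}, and collect tools for checking it. Set
$$
\Phi(q)=\begin{cases}
J(\kk), &\text{if } q=1,\\
3600, &\text{if } q=9 \text{ and } \sqrt5\notin\kk,\\
f_p(q), &\text{otherwise.}
\end{cases}
$$

\begin{definition}
A finite group $G$ is \emph{admissible} if $j(G)\le\Phi(|G_{(p)}|)$.
\end{definition}

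We also need a function $\gamma$ which plays the same role for the projective line. Let $\gamma(1)$ be equal to $1$, $2$, $6$, and $60$ for $p=2$, $p=3$, $p=5$, and $p\ge 7$, respectively. Set $\gamma(3)=60$ if $p=3$, and $\gamma(q)=N(q)$ in all other cases.

\begin{lemma}\label{lemma:numbers}
One has the following inequalities.
\begin{itemize}
\item[(i)] $N(q)\le\gamma(q)\le\Phi(q)\le\min\{f_p(q),J(\kk)q^3\}$.
\item[(ii)] If $p$ is odd, then $2\gamma(q)\le\Phi(q)$ for all $q$, and $\Phi(q)\ge 168$ for $q>1$. If $p=2$, then $2\Phi(q)\le\Phi(2q)$.
\item[(iii)] $\gamma(u)\gamma(v)\le\Phi(uv)$, unless $u=v=1$, $p\ge 7$, and $\sqrt5\notin\kk$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p=3$ and $q\ge 27$ we have
\begin{equation}\label{eq:p3}
2N(q)\le 60N(q/3)=\tfrac{20}{9}q^3-20q<8q^3.
\end{equation}
Also, $168<8\cdot 3^3$, $3600<8\cdot 9^3$, and $7200<10\cdot 9^3$. The rest of (i) and (ii) is immediate from the definitions, and so is (iii) for $u=v=1$.

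Let $q=uv>1$, and note that $N(u)N(v)\le N(q)$. For $p\neq 3$ this gives $\gamma(u)\gamma(v)\le\gamma(1)N(q)\le\Phi(q)$. For $p=3$ the product $\gamma(u)\gamma(v)$ equals $120$ if $q=3$, and is at most $3600$ if $q=9$. If $q\ge 27$, it is at most $\max\{2N(q),60N(q/3)\}$, which equals $\Phi(q)$ by~\eqref{eq:p3}.
\end{proof}

\begin{lemma}\label{lemma:easy}
A finite group $G$ is admissible in each of the following cases:
\begin{itemize}
\item[(i)] it has a normal abelian $p'$-subgroup of index dividing~$24$;
\item[(ii)] it has a subgroup $G'$ of index at most $2$ which contains a characteristic abelian $p'$-subgroup $A$ with $[G':A]\le\gamma(|G'_{(p)}|)$;
\item[(iii)] $p$ is odd and $G\subset\Sym_5$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $q=|G_{(p)}|$. In case~(i) the index is at most $3q\le\Phi(q)$ if $p=2$, and at most $8$ if $p=3$ and $q=1$; otherwise $\Phi(q)\ge 72$. In case~(ii) the group $A$ is normal in~$G$, and we apply Lemma~\ref{lemma:numbers}(i),(ii). In case~(iii) we have $\Phi(q)\ge 120$ if $p\ge 7$ or $q>1$. Otherwise either $|G|$ divides~$24$, or $p=3$ and $G$ has a normal subgroup $\mumu_5$ of index dividing~$8$, so that (i) applies.
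\end{proof}

The next lemma sharpens \cite[Corollary~5.2 and Lemma~5.3]{CS25}.

\begin{lemma}\label{lemma:Borel}
Let $H$ be a finite group with a normal $p$-Sylow subgroup $U$ of order $u>1$ such that $H/U$ is abelian. Then $H$ has a characteristic abelian $p'$-subgroup of index at most $u(u-1)$.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem $H=U\rtimes T$ with $T$ abelian. The centralizer $A$ of $U$ in $T$ is the largest $p'$-subgroup of the center of~$H$, so it is characteristic. The $p'$-group $T/A$ acts faithfully on~$U$, and hence on the Frattini quotient of~$U$. By Maschke's theorem this quotient is a direct sum of irreducible $\FF_p[T]$-modules~$V_i$. The image of $\FF_p[T]$ in $\End(V_i)$ is a field of order~$|V_i|$. Therefore $|T/A|\le\prod(|V_i|-1)\le u-1$.
\end{proof}

We recall some facts about the Weyl group $\WE$, see \cite[p.~26]{Atlas}. It has order $2^7\cdot 3^4\cdot 5$, and its $3$-Sylow subgroup is $\mumu_3\wr\mumu_3$. It contains a simple subgroup $W'$ of index~$2$. A subgroup that does not contain $W'$ lies in $\mumu_2^4\rtimes\Sym_5$, or in $\mumu_2\times\Sym_6$, or in a subgroup of order $1296$ or~$1152$. In particular, its order is at most~$1920$.

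\begin{lemma}\label{lemma:WE6}
If $p=2$, then every subgroup $G\subset\WE$ is admissible.
\end{lemma}

\begin{proof}
Write $|G|=qm$, where $m$ is odd. If $m\le q^2-1$, then $|G|\le N(q)$ and we are done. This covers the case $G\supset W'$, so we assume that $G\not\supset W'$.

Suppose that $5$ divides~$m$. Then the quotient of $G$ by a normal $2$-subgroup embeds into~$\Sym_6$, and so has order $5$, $10$, $20$, $60$, $120$, $360$, or~$720$. Hence $m\le q^2-1$, unless $m=5$ and $q\le 2$. In the latter case $j(G)=q$.

It remains to consider the case when $m$ divides $81$ and $q\le 8$. Let $P$ be a $3$-Sylow subgroup of~$G$. It is enough to find an abelian subgroup $A\subset P$, normal in~$G$, with
$$
[P:A]\le\max\{3,q^2-1\}.
$$
Let $Q$ be the largest normal $3$-subgroup of~$G$. The number of $3$-Sylow subgroups of $G$ is $1$ or~$4$, and the action of $G$ on them shows that $[P:Q]\le 3$. If $Q$ is abelian, take $A=Q$. If $|Q|=81$, take the subgroup $\mumu_3^3\subset\mumu_3\wr\mumu_3\cong Q$. It is characteristic, since a second abelian subgroup of index $3$ would force the center of $Q$ to have order at least~$9$.

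Thus we may assume that $Q$ is non-abelian of order~$27$. Its center $Z\cong\mumu_3$ can be taken for $A$ if $q=8$, or if $q=4$ and $P=Q$. Two cases are left. Either $q\le 2$, so that $P=Q$ and $|G/Q|\le 2$; or $q=4$ and $P\neq Q$, so that $G/Q\cong\Alt_4$. In both cases $G/Q$ preserves a line in $Q/Z\cong\FF_3^2$. This is clear in the first case. In the second one the commutator subgroup $\mumu_2^2\subset\Alt_4$ maps to $\SL_2(\FF_3)$, which has only one involution. Hence the action is not faithful, factors through~$\mumu_3$, and fixes a non-zero vector. The preimage $A\subset Q$ of an invariant line has order~$9$, so it is abelian. Its index in $P$ is $3$ in the first case and $9$ in the second.
\end{proof}

The last lemma of this section is an instance of Minkowski's method, cf.~\cite[\S6.5]{Serre-2007}.

\begin{lemma}\label{lemma:Minkowski}
Let $X$ be a Severi--Brauer variety of dimension $d-1$ over a field $K$ of characteristic~$p$, and let $G\subset\Aut(X)$ be a finite group. Then there is a finite subfield $\FF_r\subset K$ such that $G$ embeds into $\PGL_d(\FF_{r^n})$ for all large~$n$, and $|G|_{p'}$ divides $\prod_{i=2}^d(r^i-1)$.
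\end{lemma}

\begin{proof}
We may assume that $K$ is finitely generated. Let $\FF_r$ be the algebraic closure of $\FF_p$ in~$K$. Then $K$ is the function field of a geometrically integral variety $Y$ over~$\FF_r$. After shrinking~$Y$, we can extend $X$ to a Severi--Brauer scheme over $Y$ with an action of $G$ that is faithful on every fiber. By~\cite{LangWeil} the variety $Y$ has an $\FF_{r^n}$-point for all large~$n$, and the fiber over such a point is~$\PP^{d-1}$. This gives the embeddings. Thus $|G|_{p'}$ divides $\prod_{i=2}^d(r^{ni}-1)$, and it remains to choose a large $n$ with $r^n\equiv r$ modulo~$|G|_{p'}$.
\end{proof}

\begin{remark}\label{remark:star}
We will use the following condition on a finite group~$G$:
\begin{equation}\label{eq:star}
\text{if $p\notin\{2,5\}$ and $5$ divides $|G|$, then $\sqrt5\in\kk$.}\tag{$*$}
\end{equation}
It holds whenever $|G|_{p'}$ divides a power of $(r^2-1)(r^3-1)$ for some $\FF_r\subset\kk$. Indeed, if $5$ divides this number, then $r\equiv\pm1$ modulo~$5$. So $\FF_r$ contains $\zeta+\zeta^{-1}$ for a primitive fifth root of unity~$\zeta$, and $(2\zeta+2\zeta^{-1}+1)^2=5$.
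\end{remark}

\section{Projective line}\label{section:P1}

In this section we recall the finite subgroups of $\PGL_2$ and estimate the indices of their abelian and cyclic normal subgroups.

\begin{theorem}[{see \cite[Chapter~XII]{Dickson} and \cite[Theorems~B and~C]{Faber}}]\label{theorem:Dickson}
Let $K$ be an algebraically closed field of characteristic~$p$. Every finite subgroup of $\PGL_2(K)$ is of one of the following types:
\begin{itemize}
\item[(1)] a cyclic $p'$-group;
\item[(2)] $\DD_{2n}$, where $n\ge 2$ and $p$ does not divide $n$;
\item[(3)] $\Alt_4$ or $\Sym_4$, where $p\ge 5$;
\item[(4)] $\Alt_5$, where $p\notin\{2,5\}$;
\item[(5)] a group conjugate to a group of maps $x\mapsto ax+b$ that contains a non-trivial translation;
\item[(6)] a group conjugate to $\PSL_2(\FF_v)$ or $\PGL_2(\FF_v)$, where $v\ge 3$.
\end{itemize}
\end{theorem}

For such a group $R$ define a characteristic abelian $p'$-subgroup $A(R)$ as follows. For types (1) and~(2), let $A(R)=R$ if $R$ is abelian, and let $A(R)$ be the cyclic subgroup of index~$2$ otherwise. For type~(3), and for type~(6) with $v=3$, we have $R\cong\Alt_4$ or $R\cong\Sym_4$; let $A(R)$ be the normal subgroup~$\mumu_2^2$. In the other cases let $A(R)$ be trivial. Denote by $c(R)$ the smallest index of a normal \emph{cyclic} $p'$-subgroup of~$R$.

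\begin{lemma}\label{lemma:P1}
Let $R\subset\PGL_2(K)$ be a finite group, and let $v=|R_{(p)}|$. Then
$$
j(R)\le [R:A(R)]\le\gamma(v).
$$
Also, $c(R)\le\gamma(v)$, unless $p=5$ and $R$ is of type~(3).
\end{lemma}

\begin{proof}
Both $[R:A(R)]$ and $c(R)$ equal $1$ for type~(1), and are at most $2\le\gamma(v)$ for type~(2). For type~(3) they are at most $6$ and~$24$, respectively. For types (4) and~(6) we have $|R|\le\gamma(v)$. For type~(5) the translations form the $p$-Sylow subgroup, and the group of multipliers $a$ acts freely on the non-trivial translations. Hence $|R|\le v(v-1)\le\gamma(v)$.
\end{proof}

\section{Extensions}\label{section:extensions}

In this section we consider groups that map onto a finite subgroup of $\PGL_2(\kb)$. Set $\beta(u)=u(u-1)$ for $u>1$, and let $\beta(1)$ be equal to $1$, $2$, and $3$ for $p=2$, $p=3$, and $p\ge 5$, respectively. Note that $\beta(u)\le\gamma(u)$.

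\begin{lemma}\label{lemma:extension}
Let $1\to F\to G\to\bar G\to 1$ be an exact sequence of finite groups, where $\bar G\subset\PGL_2(\kb)$, and let $u=|F_{(p)}|$. If $G$ satisfies~\eqref{eq:star} and $j(G)\le\beta(u)c(\bar G)$, then $G$ is admissible.
\end{lemma}

\begin{proof}
Set $v=|\bar G_{(p)}|$. Lemmas~\ref{lemma:P1} and~\ref{lemma:numbers}(iii) give $j(G)\le\gamma(u)\gamma(v)\le\Phi(uv)$, with two exceptions.

The first one is when $p=5$ and $\bar G$ is of type~(3). Then $v=1$ and $j(G)\le 24\beta(u)$. For $u=1$ this equals $72\le\Phi(1)$, and for $u\ge 5$ it equals $24u(u-1)\le 6N(u)\le\Phi(u)$.

The second one is when $u=v=1$, $p\ge 7$, and $\sqrt5\notin\kk$. Then $\bar G\not\cong\Alt_5$ by~\eqref{eq:star}. Hence $c(\bar G)\le 24$ and $j(G)\le 72<\Phi(1)$.
\end{proof}

\begin{lemma}\label{lemma:fixed-point}
Let $G$ be a finite group acting faithfully on a smooth irreducible surface over $\kb$ with a fixed point~$P$. Then the kernel $U$ of the action of $G$ on the tangent space at $P$ is a $p$-group. If $G$ satisfies~\eqref{eq:star}, then it is admissible.
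\end{lemma}

\begin{proof}
An element of $U$ of order coprime to $p$ acts on each $\mathcal{O}_P/\mathfrak{m}_P^n$ both semisimply and unipotently, so it is trivial. Thus $U$ is a $p$-group; let $u=|U|$.

Let $\bar G$ be the image of $G/U\subset\GL_2(\kb)$ in $\PGL_2(\kb)$. Then $U$ is the $p$-Sylow subgroup of the kernel of $G\to\bar G$. Let $H\subset G$ be the preimage of a normal cyclic $p'$-subgroup of index $c(\bar G)$ in~$\bar G$. The group $H/U$ is a central extension of a cyclic $p'$-group by scalars, so it is an abelian $p'$-group. Hence $H$ has a characteristic abelian $p'$-subgroup of index at most~$\beta(u)$: this is $H$ itself if $u=1$, and we use Lemma~\ref{lemma:Borel} if $u>1$. Since $H$ is normal in~$G$, we get $j(G)\le\beta(u)c(\bar G)$, and Lemma~\ref{lemma:extension} applies.
\end{proof}

\section{Projective plane}\label{section:P2}

In this section we treat forms of $\PP^2$ in all positive characteristics. Let $\mathcal L$ be the list that consists of the non-abelian simple groups among
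$$
\PSL_2(\FF_u),\quad \PSL_3(\FF_u),\quad \PSU_3(\FF_u),
$$
where $u$ runs through the powers of~$p$, of the groups $\Alt_5$, $\Alt_6$, $\PSL_2(\FF_7)$, and, if $p=5$, of the group~$\Alt_7$. We need only the following part of the classification of maximal subgroups due to Mitchell for odd $p$ and to Hartley for $p=2$.

\begin{theorem}[{\cite{Mitchell}, \cite{Hartley}; see also \cite[Tables~8.3--8.6]{BHR}}]\label{theorem:MH}
Every non-abelian composition factor of a maximal subgroup of $\PSL_3(\FF_u)$ or $\PSU_3(\FF_u)$ belongs to~$\mathcal L$.
\end{theorem}

\begin{corollary}\label{corollary:simple}
Every finite non-abelian simple subgroup $M\subset\PGL_3(\kb)$ belongs to~$\mathcal L$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:Minkowski} the group $M$ embeds into some $\PGL_3(\FF_u)$, and hence into $\PSL_3(\FF_u)$. Choose a group $X\in\mathcal L$ of the smallest order that contains a copy of~$M$, and suppose that $M\neq X$. If $X$ is of the form $\PSL_3$ or $\PSU_3$ over a field of characteristic~$p$, take a maximal subgroup of $X$ containing~$M$. Being simple, $M$ embeds into one of its composition factors, which contradicts the choice of $X$ by Theorem~\ref{theorem:MH}. If $X=\PSL_2(\FF_v)$, then $M\in\mathcal L$ by Theorem~\ref{theorem:Dickson}. In the remaining cases $M$ is a proper subgroup of~$\Alt_7$, and so it is one of the groups $\Alt_5$, $\Alt_6$, or~$\PSL_2(\FF_7)$.
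\end{proof}

Set $V=\kb^3$. For $M\subset\PGL(V)$ denote by $\tilde M$ its preimage in $\SL(V)$. We call $M$ \emph{irreducible} if $V$ is an irreducible representation of~$\tilde M$.

\begin{lemma}\label{lemma:irreducible}
Let $G\subset\PGL(V)$ be a finite irreducible group. Then either $G$ has a normal abelian $p'$-subgroup of index dividing~$24$, or $M\subset G\subset\Aut(M)$ for an irreducible normal subgroup $M\in\mathcal L$.
\end{lemma}

\begin{proof}
Let $M$ be a minimal normal subgroup of~$G$. If $M$ is reducible, then by Clifford's theorem $V$ is a sum of three distinct characters of~$\tilde M$. In this case $M$ is abelian, and $G$ permutes the three eigenlines. The diagonal elements of $G$ then form a normal abelian $p'$-subgroup of index dividing~$6$.

Suppose that $M$ is irreducible. Let $\Lambda\subset\kb^*$ be the group of cube roots of unity. An element $z$ of the centralizer $C_G(M)$ defines a homomorphism $M\to\Lambda$, which sends $m$ to the commutator of lifts of $z$ and $m$ to $\SL(V)$. By Schur's lemma this gives an embedding
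\begin{equation}\label{eq:centralizer}
C_G(M)\hookrightarrow\Hom(M,\Lambda).
\end{equation}

If $M$ is abelian, it follows that $p\neq 3$, and $M$ is an elementary abelian $3$-group with a non-degenerate alternating pairing. Lifts of the elements of $M$ span $\End(V)$ by Burnside's theorem. They are eigenvectors for the conjugation action of $M$ with pairwise distinct characters, so $|M|=9$. Now \eqref{eq:centralizer} shows that $C_G(M)=M$. Since $G$ preserves the pairing, $G/M$ embeds into the group $\SL_2(\FF_3)$ of order~$24$.

If $M$ is not abelian, it is a product of non-abelian simple groups. By Clifford's theorem a simple factor $M_1$ is irreducible, and by~\eqref{eq:centralizer} applied to $M_1$ its centralizer is trivial. Hence $M=M_1$ and $G\subset\Aut(M)$. Finally, $M\in\mathcal L$ by Corollary~\ref{corollary:simple}.
\end{proof}

\begin{proposition}\label{proposition:P2}
Let $S$ be a Severi--Brauer surface over~$\kk$. Then every finite group $G\subset\Aut(S)$ is admissible.
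\end{proposition}

\begin{proof}
The group $G$ satisfies~\eqref{eq:star} by Lemma~\ref{lemma:Minkowski} and Remark~\ref{remark:star}. View it as a subgroup of $\PGL(V)$, and set $q=|G_{(p)}|$. If $G$ is reducible, it fixes a point on $\PP^2_{\kb}$ or on the dual plane, and Lemma~\ref{lemma:fixed-point} applies. By Lemmas~\ref{lemma:irreducible} and~\ref{lemma:easy}(i), we may therefore assume that $M\subset G\subset\Aut(M)$ for an irreducible group $M\in\mathcal L$. For the automorphism groups used below we refer to \cite{Atlas} or \cite[Chapters~2 and~3]{Wilson}.

Suppose that $M$ is $\PSL_3(\FF_u)$ or $\PSU_3(\FF_u)$, where $u=p^a$. Then $q\ge u^3$. Since $2a\le u$, we have
\begin{multline*}
|G|\le|\Aut(M)|\le 2a\cdot u^3(u^2-1)(u^3+1)\\
\le u^3(u^3-u)(u^3+1)<N(u^3)\le\Phi(q).
\end{multline*}

Suppose that $M\cong\PSL_2(\FF_u)$. Then $\tilde M\cong\Lambda\times M$. Indeed, $\Lambda$ is trivial for $p=3$, and for $p\neq 3$ the $3$-Sylow subgroup of $M$ is cyclic, so the Schur multiplier of $M$ has order coprime to~$3$. Thus $V$ is an irreducible representation of $\SL_2(\FF_u)$. By \cite{BrauerNesbitt}, every irreducible representation of this group over $\kb$ is a tensor product of Frobenius twists of symmetric powers of the standard representation, of degrees less than~$p$. Since $\dim V=3$, we see that $p$ is odd and $V$ is a twist of the symmetric square. So the subgroup $M=[\tilde M,\tilde M]$ preserves a non-degenerate quadratic form, which is unique up to scaling by Schur's lemma. Hence $G$ preserves a smooth conic and embeds into $\PGL_2(\kb)$. By Lemma~\ref{lemma:P1} we get $j(G)\le\gamma(q)\le\Phi(q)$.

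The above cases include $\Alt_5$ for $p\in\{2,5\}$, the group $\Alt_6$ for $p=3$, and $\PSL_2(\FF_7)$ for $p\in\{2,7\}$. We exclude these from now on.

If $M\cong\Alt_5$, then $G$ is admissible by Lemma~\ref{lemma:easy}(iii).

If $M\cong\Alt_6$, then $|G|$ divides~$1440$. For $p=2$ we have $q\ge 8$ and $|G|=45q<N(q)$. For $p=5$ we have $\Phi(q)=2520$. For $p\ge 7$ we have $\Phi(q)=7200$ by~\eqref{eq:star}.

Finally, let $M\cong\PSL_2(\FF_7)$ and $p\notin\{2,7\}$, or let $M\cong\Alt_7$ and $p=5$. An element $g\in M$ of order $7$ is conjugate to~$g^2$. Hence its unique lift of order $7$ to $\SL(V)$ has eigenvalues $\zeta$, $\zeta^2$, and $\zeta^4$, where $\zeta$ is a primitive seventh root of unity. In particular, $g$ is not conjugate to $g^{-1}$ in~$G$. However, they are conjugate in $\Aut(M)$, which is $\PGL_2(\FF_7)$ or~$\Sym_7$. Therefore $G=M$. If $G\cong\Alt_7$, then $|G|=2520=\Phi(5)$. If $G\cong\PSL_2(\FF_7)$ and $p=3$, then $|G|=168=\Phi(3)$.

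We are left with $G\cong\PSL_2(\FF_7)$ and $q=1$. The function $\tr^3/\det$ on $\PGL_3$ is invariant under conjugation, so it takes values in $\kk$ on $\Aut(S)$. Its value at $g$ is~$\alpha^3$, where $\alpha=\zeta+\zeta^2+\zeta^4$ satisfies $\alpha^2+\alpha+2=0$. Since $\alpha^3=2-\alpha$ and $(2\alpha+1)^2=-7$, we get $\sqrt{-7}\in\kk$. Hence $\Phi(1)\ge 168$.
\end{proof}

\section{Conic bundles}\label{section:CB}

In this section we show that groups acting on conic bundles are admissible. By a conic bundle we mean a morphism $\phi\colon S\to C$ from a smooth projective geometrically irreducible surface to a smooth conic, whose generic fiber is a smooth conic.

\begin{proposition}\label{proposition:CB}
Let $\phi\colon S\to C$ be a conic bundle over $\kk$ which is equivariant with respect to a finite group $G\subset\Aut(S)$. Then $|G|_{p'}$ divides $(r^2-1)^2$ for some finite subfield $\FF_r\subset\kk$, and $G$ is admissible.
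\end{proposition}

\begin{proof}
Consider the exact sequence
$$
1\to F\to G\to\bar G\to 1,
$$
where $\bar G\subset\Aut(C)$, and $F$ acts faithfully on the generic fiber. All finite subfields of $\kk(C)$ lie in~$\kk$. Applying Lemma~\ref{lemma:Minkowski} to $F$ and to $\bar G$, and taking the compositum of the two finite fields, we obtain the first assertion. In particular, $G$ satisfies~\eqref{eq:star}.

By Tsen's theorem the generic fiber becomes isomorphic to $\PP^1$ over $\kb(C)$, so that $G\subset\PGL_2(\kb(C))\rtimes\Aut(C_{\kb})$. Let $K$ be an algebraic closure of $\kb(C)$. Then $F\subset\PGL_2(K)$, and for each $g\in G$ there are $h\in\PGL_2(K)$ and $\sigma\in\Aut(K/\kb)$ such that
\begin{equation}\label{eq:semilinear}
gfg^{-1}=h\sigma(f)h^{-1}\quad\text{for all } f\in F.
\end{equation}
This remains true if we change the embedding of $F$ by a conjugation in $\PGL_2(K)$. So we may assume that in cases (5) and~(6) of Theorem~\ref{theorem:Dickson} the group $F$ has the standard form.

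Consider the function $\tau=\tr^2/\det$ on $\PGL_2(K)$. For $f\in F$ we have $\tau(f)=\zeta+\zeta^{-1}+2$, where $\zeta$ is the ratio of the eigenvalues of~$f$. Since $\zeta$ is a root of unity, it is fixed by~$\sigma$. Thus
\begin{equation}\label{eq:tau}
\tau(gfg^{-1})=\tau(f)\quad\text{for all } g\in G,\ f\in F.
\end{equation}
In particular, if $f$ has order coprime to $p$ and $gfg^{-1}$ is a power of~$f$, then $gfg^{-1}=f^{\pm1}$.

Set $u=|F_{(p)}|$ and $v=|\bar G_{(p)}|$. Let $H\subset G$ be the preimage of a normal cyclic $p'$-subgroup of index $c(\bar G)$ in~$\bar G$.

Suppose that $F$ is of type (1) or~(2). Set $Z=A(F)$, and let $A$ be the centralizer of $Z$ in~$H$. Then $A$ is normal in~$G$, and $A\cap F=Z$. Thus $A$ is a central extension of a cyclic $p'$-group by~$Z$, so it is an abelian $p'$-group. We claim that $[H:A]\le\beta(u)$. If $Z$ is cyclic, then $[H:A]\le 2$ by~\eqref{eq:tau}. This is enough unless $p=2$ and $u=1$, in which case $|H|$ is odd and $A=H$. If $Z$ is not cyclic, then $p$ is odd and $Z=F\cong\mumu_2^2$. Here $H/A$ is a cyclic $p'$-subgroup of $\Aut(Z)\cong\Sym_3$, and the claim follows as well. Now $G$ is admissible by Lemma~\ref{lemma:extension}.

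Suppose that $F$ is of type~(5), and let $U\subset F$ be the subgroup of translations. It is normal in~$G$. The point $\infty$ is the only fixed point of~$U$, and also of~$\sigma(U)$, so the element $h$ in~\eqref{eq:semilinear} is an affine map. The multiplier $a$ of a map $x\mapsto ax+b$ from $F$ is a root of unity, so it is changed neither by $\sigma$ nor by conjugation with~$h$. Hence $F/U$ is central in $G/U$, and $H/U$ is an abelian $p'$-group. Lemma~\ref{lemma:Borel} gives $j(G)\le\beta(u)c(\bar G)$, and we again apply Lemma~\ref{lemma:extension}.

Suppose that $F$ is of type (3), (4), or~(6). Let $W$ be the image of $G$ in $\Aut(F)$. Since the center of $F$ is trivial, $G$ embeds into $W\times\bar G$. We claim that $j(W)\le\gamma(u)$. For type~(3) we have $W\subset\Sym_4$, so $j(W)\le 6$. For type~(4), an outer automorphism of $\Alt_5$ sends an element $f$ of order $5$ to a conjugate of~$f^2$; so $W\cong\Alt_5$ by~\eqref{eq:tau}. For type~(6) we have
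$$
\Aut(F)\cong\PGL_2(\FF_u)\rtimes\mathrm{Gal}(\FF_u/\FF_p),
$$
see \cite[Theorem~3.2]{Wilson} and \cite[Proposition~4.4]{CS25}. Every square in $\FF_u$ is a value of $\tau$ on~$F$, and the squares generate the field~$\FF_u$. So \eqref{eq:tau} forces $W\subset\PGL_2(\FF_u)$, and $|W|\le N(u)$. This proves the claim. By Lemma~\ref{lemma:P1} we obtain
$$
j(G)\le j(W)j(\bar G)\le\gamma(u)\gamma(v).
$$
By Lemma~\ref{lemma:numbers}(iii) we are done, unless $u=v=1$, $p\ge 7$, and $\sqrt5\notin\kk$. In that case neither $F$ nor $\bar G$ is isomorphic to $\Alt_5$ by~\eqref{eq:star}, so $j(G)\le 6\cdot 6<\Phi(1)$.
\end{proof}

\section{Del Pezzo surfaces}\label{section:dP}

In this section $S$ is a del Pezzo surface of degree $d$ over~$\kk$, the group $G\subset\Aut(S)$ is finite, and $q=|G_{(p)}|$. We use the standard geometry of these surfaces, see \cite[Chapter~8]{Dolgachev} and, for positive characteristic, \cite[\S4]{Serre-2009} and \cite[\S10]{CS25}. In particular, for $d=5$, $4$, and~$3$ the group $\Aut(S_{\kb})$ acts faithfully on $\Pic(S_{\kb})$ and embeds into the corresponding term of the chain of Weyl groups
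$$
\Sym_5\subset\mathrm{W}(\mathrm{D}_5)\subset\WE.
$$

\begin{lemma}\label{lemma:quadric}
If $S_{\kb}\cong\PP^1\times\PP^1$, then $G$ is admissible. Also, $|G|_{p'}\le 2(r^4-1)$ for some finite subfield $\FF_r\subset\kk$.
\end{lemma}

\begin{proof}
Let $G'\subset G$ be the subgroup of index at most $2$ that preserves each ruling. Let $\pi_1,\pi_2\colon G'\to\PGL_2(\kb)$ be the two projections, and set $R_i=\pi_i(G')$. If $\pi_1$ is injective, then $G$ is admissible by Lemmas~\ref{lemma:P1} and~\ref{lemma:easy}(ii).

Suppose that the Galois group of $\kk$ interchanges the rulings. The elements of $G'$ are defined over~$\kk$, so $\pi_1$ and $\pi_2$ have the same kernel, which must be trivial. Thus $G$ is admissible, and $G'$ acts faithfully on a conic over a quadratic extension of~$\kk$. Every finite subfield of this extension has degree at most $2$ over a finite subfield of~$\kk$. So the bound for $|G|_{p'}$ follows from Lemma~\ref{lemma:Minkowski}.

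Now suppose that the Galois group preserves the rulings. Then each of them defines a $G'$-equivariant conic bundle over~$\kk$. By Proposition~\ref{proposition:CB} the number $|G|_{p'}$ divides $2(r^2-1)^2$, so the required bound and condition~\eqref{eq:star} hold. By the same proposition we may assume that $G\neq G'$. Then $R_1\cong R_2$. We may also assume that $\pi_1$ is not injective, so that $\pi_2$ maps its kernel isomorphically onto a non-trivial normal subgroup of~$R_2$. We go through the types of~$R_1$.

For type~(4) we have $G'\cong\Alt_5\times\Alt_5$, and $|G|=7200=\Phi(q)$ by~\eqref{eq:star}. For type~(5) we apply Lemma~\ref{lemma:Borel} to $G'$, and then Lemma~\ref{lemma:easy}(ii). For type~(6) with $v\ge 4$ the kernel of $\pi_1$ contains $\PSL_2(\FF_v)$. Hence $|G'_{(p)}|=v^2$ and $|G'|\le N(v)^2\le\gamma(v^2)$, so Lemma~\ref{lemma:easy}(ii) applies.

In the remaining cases consider the normal abelian $p'$-subgroup
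$$
G'\cap\big(A(R_1)\times A(R_2)\big)
$$
of~$G$. Its index divides $2[R_1:A(R_1)]^2$. For types (1) and~(2) it divides~$8$, and we use Lemma~\ref{lemma:easy}(i). For type~(3), and for type~(6) with $v=3$, it is at most $72\le\Phi(q)$.
\end{proof}

\begin{lemma}\label{lemma:dP4}
If $d=4$ and $p$ is odd, then $G$ is admissible and $j(G)\le 120$.
\end{lemma}

\begin{proof}
The anticanonical model of $S$ is the base locus of a pencil of quadrics in~$\PP^4$. Over $\kb$ this pencil is spanned by $\sum x_i^2$ and $\sum a_ix_i^2$ with distinct~$a_i$. An automorphism acting trivially on the pencil fixes the vertices of its five singular members, and so is diagonal. Hence the kernel of the action of $\Aut(S_{\kb})$ on the pencil is the group $\mumu_2^4$ of sign changes. The image $\bar G\subset\PGL_2(\kk)$ of $G$ permutes the five singular quadrics faithfully. Thus $\bar G\subset\Sym_5$ and $j(G)\le|\bar G|\le 120$.

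This is enough if $p\ge 7$ or $q>1$. If $5$ does not divide $|\bar G|$, we use Lemma~\ref{lemma:easy}(i). In the remaining case $p=3$, and $\bar G$ is a $p'$-group of order divisible by~$5$. By Theorem~\ref{theorem:Dickson} it is cyclic or dihedral, so $|\bar G|\le 10$. By Lemma~\ref{lemma:Minkowski} and Remark~\ref{remark:star} applied to $\bar G$, we have $\sqrt5\in\kk$, that is, $\Phi(1)=10$.
\end{proof}

\begin{lemma}\label{lemma:dP3}
If $d=3$ and $p$ is odd, then $G$ is admissible and $|G|$ divides~$3240$.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme~5.1 and Lemme~5.2]{Serre-2008}, every $p'$-subgroup of $G$ acts faithfully on a smooth cubic surface in characteristic zero. By \cite[Table~9.6]{Dolgachev}, it therefore embeds into one of the groups
$$
\mumu_3^3\rtimes\Sym_4,\quad \Sym_5,\quad \mumu_8,\quad \mathcal{H}_3\rtimes\mumu_4,
$$
where $\mathcal H_3$ is the Heisenberg group of order~$27$. In particular, a $2$-Sylow subgroup of $G$ has order at most~$8$. Hence $|G|$ divides $2^3\cdot 3^4\cdot 5=3240$. Also, $G$ does not contain the simple group $W'\subset\WE$, so $|G|\le 1920$.

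Suppose that $q>1$. If $p=3$, then $|G|\le 40q\le\Phi(q)$. If $p=5$, then $q=5$ and $|G|\le 1920<\Phi(5)$.

Suppose that $q=1$, so that $G$ itself embeds into one of the four groups above. For the first three we use Lemma~\ref{lemma:easy}(i),(iii). For the last one, $|G|\le 4$ if $p=3$. If $p\ge 5$, the intersection of $G$ with the center of $\mathcal H_3$ gives $j(G)\le 36<\Phi(1)$.
\end{proof}

\begin{lemma}\label{lemma:dP2}
If $d=2$, then $G$ is isomorphic to $\bar G$ or to $\mumu_2\times\bar G$ for some $\bar G\subset\PGL_3(\kk)$, and $G$ is admissible.
\end{lemma}

\begin{proof}
The linear system $|-K_S|$ defines a $G$-equivariant finite morphism $S\to\PP^2$ of degree~$2$. Let $\bar G$ be the image of $G$ in $\PGL_3(\kk)$; it is admissible by Proposition~\ref{proposition:P2}. If $G\to\bar G$ is not injective, its kernel is generated by the covering involution~$\iota$. For a divisor $D$ the class of $D+\iota(D)$ is a multiple of~$K_S$. So $\iota$ acts by $-1$ on the lattice $K_S^\perp\subset\Pic(S_{\kb})$ of rank~$7$, and the determinant of the action on this lattice gives a splitting $G\cong\mumu_2\times\bar G$. If $p$ is odd, then $j(G)=j(\bar G)\le\Phi(q)$. If $p=2$, then $j(G)=2j(\bar G)\le 2\Phi(q/2)\le\Phi(q)$.
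\end{proof}

\begin{lemma}\label{lemma:dP1}
If $d=1$, then $|G|_{p'}$ divides $(r-1)(r^2-1)$ for some finite subfield $\FF_r\subset\kk$, and $G$ is admissible.
\end{lemma}

\begin{proof}
The unique base point of $|-K_S|$ is a $\kk$-point fixed by~$G$. By Lemma~\ref{lemma:fixed-point} the quotient of $G$ by a normal $p$-subgroup embeds into $\GL_2(\kk)$. The scalars in this quotient lie in a finite subfield of~$\kk$, and Lemma~\ref{lemma:Minkowski} applies to its image in $\PGL_2(\kk)$. This gives the first assertion, and hence~\eqref{eq:star}. The second one now follows from Lemma~\ref{lemma:fixed-point}.
\end{proof}

\begin{proposition}\label{proposition:dP}
For every $d$ the group $G$ is admissible.
\end{proposition}

\begin{proof}
The case $d=9$ is Proposition~\ref{proposition:P2}, and forms of $\PP^1\times\PP^1$ are covered by Lemma~\ref{lemma:quadric}. On any other surface of degree $8$ there is a unique $(-1)$-curve over~$\kb$, and on a surface of degree $7$ there is a unique $(-1)$-curve meeting two others. Contracting it reduces these cases to the previous ones. If $d=6$, the kernel of the action of $\Aut(S_{\kb})$ on the hexagon of $(-1)$-curves is a torus. So $G$ has a normal abelian $p'$-subgroup of index dividing~$12$, and Lemma~\ref{lemma:easy}(i) applies. For $d=5$, $4$, and $3$ we use Lemma~\ref{lemma:WE6} if $p=2$, and Lemmas~\ref{lemma:easy}(iii), \ref{lemma:dP4}, and~\ref{lemma:dP3} if $p$ is odd. For $d\le 2$ we use Lemmas~\ref{lemma:dP2} and~\ref{lemma:dP1}.
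\end{proof}

\section{Proof of the main results}\label{section:proof}

In this section $\kk$ is an arbitrary field of characteristic~$p>0$. Passing to the perfect closure enlarges $\Cr_2(\kk)$ and changes neither the finite subfields of $\kk$ nor the number~$J(\kk)$. So for the upper bounds we may assume that $\kk$ is perfect. Then, by regularization and the equivariant Minimal Model Program, every finite group $G\subset\Cr_2(\kk)$ acts faithfully either on a del Pezzo surface over $\kk$ or on a surface with a $G$-equivariant conic bundle over~$\kk$; see \cite[Lemma~3.6]{CS24} and \cite[Theorem~1G]{Iskovskikh}. By Propositions~\ref{proposition:CB} and~\ref{proposition:dP} we have
\begin{equation}\label{eq:final}
j(G)\le\Phi(|G_{(p)}|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The inequality follows from~\eqref{eq:final} and Lemma~\ref{lemma:numbers}(i). It remains to find a $p'$-group $G\subset\Cr_2(\kk)$ with $j(G)=J(\kk)$. For the values $3$, $10$, $168$, and $7200$ we take the groups used in \cite[\S11]{CS25} over algebraically closed fields, and check their fields of definition.

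If $p=2$, take $G=\mumu_7\rtimes\mumu_3\subset\PGL_3(\FF_2)$. Then $j(G)=3$.

For a finite group $R\subset\PGL_2(\kk)$ the group $R\wr\mumu_2$ acts on $\PP^1\times\PP^1$. Take $R=\DD_8\subset\PGL_2(\FF_3)$ if $p=3$, and $R=\Sym_4\subset\PGL_2(\FF_5)$ if $p=5$. If $p\ge 7$ and $\sqrt5\in\kk$, then the order of the field $\FF_p(\sqrt5)$ is $\pm1$ modulo~$5$, so we can take $R=\Alt_5$ by \cite[Theorem~D]{Faber}. By Example~\ref{example:wreath} these groups give the values $8$, $72$, and~$7200$.

If $p\ge 7$, the value $120$ is given by the group $\Sym_5$ acting on the blow up of $\PP^2$ at four $\kk$-points in general position.

Let $p\notin\{2,7\}$ and $\sqrt{-7}\in\kk$. Klein's three-dimensional representation of $\PSL_2(\FF_7)$ is defined over $\mathbb{Q}(\sqrt{-7})$, see \cite[\S1]{Elkies}. Reduce an invariant lattice modulo a prime over~$p$. The kernel of the reduction is a $p$-group, so we get an embedding of the simple group $\PSL_2(\FF_7)$ into $\PGL_3(\kk)$. For $p=5$ and $p\ge 11$ this gives the value~$168$.

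Finally, let $p=3$ and $\sqrt5\in\kk$, that is, $\FF_9\subset\kk$. Consider a subgroup $\DD_{10}$ of $\PSL_2(\FF_9)\cong\Alt_6$. Its involutions are conjugate in $\PSL_2(\FF_9)$ to $x\mapsto -x$, and its elements of order $5$ have no fixed points in $\PP^1(\FF_9)$. So $\DD_{10}$ has an orbit of length $5$ in $\PP^1(\FF_9)$. Embed $\PP^1$ equivariantly into $\PP^2$ as a conic and blow up this orbit. We get a rational del Pezzo surface $S$ of degree $4$ over $\FF_9$ with an action of~$\DD_{10}$. The Galois group acts trivially on its geometric Picard group, so all geometric automorphisms of $S$ are defined over~$\FF_9$. This includes the normal subgroup $\mumu_2^4$ of sign changes from the proof of Lemma~\ref{lemma:dP4}. Since $\DD_{10}$ has no non-trivial normal $2$-subgroups, we obtain a group $G=\mumu_2^4\rtimes\DD_{10}\subset\Cr_2(\FF_9)$. An element of order $5$ permutes the five singular quadrics, and thus the five coordinates, cyclically. Hence $\DD_{10}$ acts faithfully on~$\mumu_2^4$, and $j(G)=10$ by Example~\ref{example:semidirect}.
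\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:function}]
The inequality follows from~\eqref{eq:final} and Lemma~\ref{lemma:numbers}(i). Let $\kk$ be algebraically closed. For $q=1$ the bound is attained by Theorem~\ref{theorem:main}. For $q>1$ consider the following groups.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
p & q & G & \text{surface} & j(G)\\ \hline
2 & 2 & \mumu_5^2\rtimes\Sym_3 & \PP^2 & 6\\
2 & \ge 4 & \PGL_2(\FF_q) & \PP^1\times\PP^1 & N(q)\\
3 & 3 & \PSL_2(\FF_7) & \PP^2 & 168\\
3 & 9 & \Alt_5\wr\mumu_2 & \PP^1\times\PP^1 & 7200\\
3 & \ge 27 & \Alt_5\times\PGL_2(\FF_{q/3}) & \PP^1\times\PP^1 & 60N(q/3)\\
5 & 5 & \Alt_7 & \PP^2 & 2520\\
5 & \ge 25 & \Sym_4\times\PGL_2(\FF_q) & \PP^1\times\PP^1 & 6N(q)\\
\ge 7 & \ge p & \Alt_5\times\PGL_2(\FF_q) & \PP^1\times\PP^1 & 60N(q)
\end{array}
$$
The first group acts by monomial matrices, the action of $\PSL_2(\FF_7)$ was constructed above, and $\Alt_7$ is a subgroup of $\PSU_3(\FF_5)$, see \cite{Mitchell} or~\cite{Atlas}. In each row $|G_{(p)}|=q$, and the value of $j(G)$ is given by Section~\ref{section:examples}.
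\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exponent}]
In case~(i) the group $\Cr_2(\kk)$ contains $\PGL_2(\FF_u)$ for arbitrarily large~$u$, and the assertion follows from Example~\ref{example:simple}.

In case~(ii) set $m=j(G)/|G_{(p)}|$, so that $m\le j(G)$ and $m\le|G|_{p'}$. We have to show that $m\le B(r)$. For every $r$ one has
$$
\max\{2(r^4-1),\,(r^2-1)(r^3-1)\}\le B(r).
$$
So the bound holds for conic bundles by Proposition~\ref{proposition:CB}. For del Pezzo surfaces of degree $d\ge 7$ it holds by Lemmas~\ref{lemma:Minkowski} and~\ref{lemma:quadric}, after the contractions used in Proposition~\ref{proposition:dP}. For $d=1$ it holds by Lemma~\ref{lemma:dP1}. For $d=2$, Lemmas~\ref{lemma:dP2} and~\ref{lemma:Minkowski} give $m\le|\bar G|_{p'}\le B(r)$. For $d=6$ we have $m\le 12$.

Let $3\le d\le 5$, and suppose that $p$ is odd. If $d\ge 4$, then $m\le 120<208=B(3)$. If $d=3$, then by Lemma~\ref{lemma:dP3} we have $m\le 40<B(3)$ for $p=3$, $m\le 648<B(5)$ for $p=5$, and $m\le 3240<B(7)$ for $p\ge 7$.

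Let $3\le d\le 5$ and $p=2$. If $d\ge 4$, then $m\le|\mathrm{W}(\mathrm{D}_5)|_{2'}=15$. If $d=3$, then $|G|_{2'}$ divides $|\WE|_{2'}=405<945=B(4)$, which is enough for $r\ge 4$. For $r=2$ we also use the anticanonical embedding, which gives $G\subset\PGL_4(\kk)$. By Lemma~\ref{lemma:Minkowski} the number $|G|_{2'}$ divides $3\cdot 7\cdot 15=315$, and hence it divides $\gcd(315,405)=45$.

For $r\ge 3$ the bound is attained by $\PGL_3(\FF_r)$, see Example~\ref{example:simple}. For $r=2$ it is attained by the group $\Sym_6$ of order $45\cdot 16$, which acts faithfully on the rational cubic surface
$$
x^2t+y^2z+z^2y+t^2x=0
$$
over~$\FF_2$, see \cite[Example~1]{Vikulova}. Finally, the maps $(x,y)\mapsto(x,y+a(x))$, where $a\in\FF_p[x]$ has degree less than~$n$, form a group $G$ with $j(G)=|G_{(p)}|=p^n$. Hence no exponent $e<1$ is possible.
\end{proof}

\begin{remark}
The proofs of the upper bounds use only that the surfaces are rational over~$\kb$. So the inequalities of Theorems~\ref{theorem:main}, \ref{theorem:function}, and~\ref{theorem:exponent}(ii) hold for finite groups of birational automorphisms of any geometrically rational surface over~$\kk$. On the other hand, for a field that is not algebraically closed and a given $q>1$, the largest value of $j(G)$ with $|G_{(p)}|=q$ may be smaller than~$f_p(q)$, and we do not compute it.
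\end{remark}

\end{document}
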